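# Convergence of the Wick star product beyond minimal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiser, Römer and Waldmann constructed a Fréchet algebra on which the Wick star product converges for all values of ħ. It was later enlarged to the algebra $\mathcal E$ of entire functions of order at most two and minimal type, which contains no Gaussians. We construct a family of nuclear Fréchet algebras with the same convergence properties. They contain the Gaussians $e^{\bar z\cdot Xz}$, as well as the time evolutions and spectral projections of number-conserving Hamiltonians. The family is exhaustive: every Fréchet algebra with these convergence properties that contains these Gaussians lies in one of its members. So does every countable subset of any convergent algebra defined by isotropic growth conditions. We also determine the largest convergent algebra containing $\mathcal E$.

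## 1. Introduction

### 1.1 Setting

With $t=2\hbar$, the Wick product of $f,g\in C^\infty(\mathbb C^n)$ is the series
$$f\star_t g=\sum_{r\ge0}t^rD_r(f,g),\qquad D_r(f,g)=\sum_{|\alpha|=r}\frac1{\alpha!}\,\partial_z^\alpha f\;\partial_{\bar z}^\alpha g. \tag{1}$$
We identify an entire function $F(z,w)$ on $\mathbb C^{2n}$ with $f(z)=F(z,\bar z)$, which determines it. Complex conjugation then becomes $F^*(z,w)=\overline{F(\bar w,\bar z)}$. A dot denotes the bilinear pairing.

**Definition.** A *Wick algebra* is a linear subspace $\mathcal A\subset C^\infty(\mathbb C^n)$ with two properties.

- It is closed under conjugation and contains the polynomials and the functions $e^{\xi\cdot z+\eta\cdot\bar z}$.
- For every $t\in\mathbb C$, the series (1) converges pointwise and defines an associative product $\mathcal A\times\mathcal A\to\mathcal A$.

A *Fréchet–Wick algebra* is a Wick algebra that is closed under each $D_r$ and has a Fréchet topology with the following properties. Conjugation and point evaluations are continuous, and for each continuous seminorm $p$ and each $R>0$ there is a continuous seminorm $q$ with
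$$\sum_rR^r\,p(D_r(f,g))\le q(f)\,q(g). \tag{2}$$

In a Fréchet–Wick algebra the product is absolutely convergent, jointly continuous and entire in $t$.

### 1.2 Previous results

The main theorem of [BRW] constructs a Fréchet–Wick algebra $\mathcal A_{\rm BRW}$. It consists of the entire functions of order at most one [BW, W].

To my knowledge, the largest Fréchet–Wick algebra known so far is
$$\mathcal E=\{F:\ |F(z,w)|\le C_\varepsilon e^{\varepsilon(|z|^2+|w|^2)}\text{ for all }\varepsilon>0\}.$$
It is due to Omori, Maeda, Miyazaki and Yoshioka [OMMY] for the Moyal product, and to Waldmann [W] and Soloviev [So] for all constant orderings. Schötz and Waldmann [SW] extended it to projective limits of Hilbert spaces. They also showed that its topology is optimal when all orderings are required to be continuous at once.

The algebra $\mathcal E$ contains neither the vacuum projection nor the star exponential of the harmonic oscillator. The absence of Gaussians is still noted as a drawback in [H], which refers to [EHW] for a partial remedy based on analytic vectors.

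In a different direction, Aoki, Ishimura, Okada, Struppa and Uchida [A+] and Toft [T] describe the symbols of all continuous operators on various spaces of entire functions. Several of these operator rings contain Gaussians. They are defined by mixed projective and inductive conditions, and those results do not give Fréchet $*$-algebras satisfying (2).

### 1.3 New results

The simplest new algebra is
$$\mathcal B=\Big\{F:\ |F(z,w)|\le C_\delta\exp\big([(1+|z|)(1+|w|)]^{1+\delta}\big)\text{ for all }\delta>0\Big\}.$$
It requires order at most one in $z$ and in $w$ separately, whereas $\mathcal A_{\rm BRW}$ requires it jointly. It contains functions of order two and infinite type.

For the general construction, write $F=\sum F_{jk}$, with $F_{jk}$ homogeneous of degree $j$ in $z$ and $k$ in $w$. Then $F_{jk}=w^{\otimes k}\cdot b_{jk}z^{\otimes j}$ for a unique linear map $b_{jk}:\mathrm{Sym}^j\mathbb C^n\to\mathrm{Sym}^k\mathbb C^n$. Put
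$$a_{jk}(F)=\sqrt{j!\,k!}\,\|b_{jk}\|_{\rm op},\qquad \kappa_F(M,N)=\max\{a_{jk}(F):N-j=M-k\ge0\}.$$
Note that $a_{jk}(F^*)=a_{kj}(F)$. For sequences $\sigma,\omega:\mathbb N_0\to\mathbb R$, define
$$[F]_{\sigma,\omega}=\sum_{j,k,l\ge0}a_{jk}(F)\,e^{\sigma(k+l)-\omega(j+l)}.$$

**Definition.** A *scale* is a family $\Omega=(\omega_s)$ of real sequences, each bounded below, indexed by the dyadic rationals $s\in(0,1)$. For all $s<u$ we require:

- **(S1)** $(\omega_u(N)-\omega_s(N))/N\to\infty$.
- **(S2)** There are $\theta\in[0,\frac12)$ and $C$ with $\omega_s(M)-\omega_u(N)\le\theta\log(|M-N|!)+C$ for all $M,N$.

Let $\mathcal B_\Omega$ be the space of entire functions for which all the norms $[F]_{\omega_s,\omega_u}+[F^*]_{\omega_s,\omega_u}$, $s<u$, are finite.

Let $\mathfrak q$ be the space of polynomials $w\cdot Xz+\xi\cdot z+\eta\cdot w+c$, with $X$ a complex matrix.

**Theorem A (construction).** Let $\Omega$ be a scale.

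1. $\mathcal B_\Omega$ is a nuclear Fréchet–Wick algebra with the monomials as an absolute basis. It contains $\mathcal A_{\rm BRW}$ and all $e^Q$ with $Q\in\mathfrak q$.
2. For $H\in\mathfrak q$ and $t\in\mathbb C$, the series $\sum_mH^{\star_tm}/m!$ converges absolutely in $\mathcal B_\Omega$.
3. Let $t>0$. Every bounded operator on Fock space that commutes with the number operator has its Wick symbol in $\mathcal B_\Omega$. Hence every real $U(1)$-invariant $H\in\mathcal B_\Omega$ has a bounded Borel functional calculus in $(\mathcal B_\Omega,\star_t)$. The spectrum of $|z|^2$ is $t\mathbb N_0$ in $\mathcal B_\Omega$, whereas it is all of $\mathbb C$ in $\mathcal E$.
4. The sequences $\omega_s(N)=\frac s2\log N!$ form a scale, and the corresponding algebra is $\mathcal B$.

Elements of a Wick algebra are automatically entire (Lemma 1). Call a Wick algebra $\mathcal A$ *solid* if for each $F\in\mathcal A$ there is $\varepsilon>0$ such that $\mathcal A$ contains every entire $G$ with $a_{jk}(G)\le\varepsilon^{1+j+k}a_{jk}(F)$ for all $j,k$. By (3) below and Cauchy's estimates, this holds whenever $\mathcal A$ is defined by upper bounds on the $a_{jk}(F)$ or on $\max_{|z|\le x,|w|\le y}|F|$.

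**Theorem B (exhaustiveness).**

(a) Every Fréchet–Wick algebra that contains all the Gaussians $e^{w\cdot Xz}$ is continuously included in some $\mathcal B_\Omega$.

(b) For a countable set $S\subset C^\infty(\mathbb C^n)$, the following are equivalent.

- (i) $S\subset\mathcal B_\Omega$ for some scale $\Omega$.
- (ii) $S$ lies in a solid Wick algebra.
- (iii) $S$ lies in a $U(n)$-invariant Fréchet–Wick algebra whose $U(n)$-orbits are bounded.
- (iv) $S$ consists of entire functions, and for all $m\ge1$, $R\ge1$ and $F_1,\dots,F_m\in S\cup S^*\cup\{e^{z_1}+e^{w_1}\}$,
$$\sup_{N_0,\dots,N_m}\frac{R^{N_0+\dots+N_m}}{\sqrt{N_0!}}\prod_{i=1}^m\kappa_{F_i}(N_i,N_{i-1})<\infty. \tag{P}$$

In particular, every countable subset of $\mathcal E$ lies in some $\mathcal B_\Omega$. The next theorem shows that the family cannot be replaced by a single algebra. Define
$$\mathcal M=\{F:\ \forall\varepsilon>0\ \exists C:\ |F(z,w)|\le Ce^{\varepsilon|z|^2+\varepsilon|w|^2+C|z||w|}\}.$$

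**Theorem C (limits of convergence).**

(a) $\mathcal M$ is a solid Wick algebra that strictly contains $\mathcal E$. It contains every Wick algebra that contains $\mathcal E$.

(b) Every Fréchet–Wick algebra contained in $\mathcal M$ is contained in $\mathcal E$. Thus $\mathcal E$ is maximal among Fréchet–Wick algebras, and no Wick algebra contains both $\mathcal E$ and some $\mathcal B_\Omega$.

(c) Every element of every Wick algebra has order at most two. A $U(1)$-invariant smooth function lies in some Wick algebra if and only if it lies in $\mathcal B$.

That $\mathcal M$ is a ring under $\star_1$ is essentially contained in [A+]. The new point in (a) is its maximality. For Wick algebras satisfying none of the hypotheses of Theorem B, we claim no classification beyond Theorem C.

Several tools are borrowed. The operator norm on Wick coefficients and its contraction bound appear in [AN]. Estimating operators with a small loss along a scale goes back to Ovsyannikov. The Fock representation and the iterated Cauchy–Schwarz inequality are used as in [BRW].

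## 2. Preliminaries

Let $\|\cdot\|$ be the Fock norm on polynomials: the monomials are orthogonal and $\|z^\alpha w^\beta\|^2=\alpha!\beta!$. Let $\mathcal P_N$ be the space of homogeneous polynomials of degree $N$ in $w$. Its dimension is $d_N\le n^N$.

Put $h_{jk}(F)=\max_{|z|=|w|=1}|F_{jk}|$. We have $\|F_{jk}\|=\sqrt{j!k!}\,\|b_{jk}\|_{\rm HS}$, and the mean of $|F_{jk}|^2$ over $|z|=|w|=1$ is $\|b_{jk}\|_{\rm HS}^2/(d_jd_k)$. Therefore
$$\sqrt{j!k!}\,h_{jk}\le a_{jk}\le\|F_{jk}\|\le n^{(j+k)/2}\sqrt{j!k!}\,h_{jk}. \tag{3}$$
Cauchy's estimates read $h_{jk}\le x^{-j}y^{-k}\max_{|z|\le x,|w|\le y}|F|$.

For $t>0$, the Fock space $\mathcal F_t$ consists of entire functions of $w$. It has the orthogonal basis $w^\beta$, with $\|w^\beta\|_t^2=t^{|\beta|}\beta!$. Inner products are antilinear in the first argument. We have
$$|\psi(w)|\le\|\psi\|_t\,e^{|w|^2/2t},\qquad \|e^{z\cdot w}\|_t=e^{t|z|^2/2}. \tag{4}$$

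**Lemma 1.** Every element of a Wick algebra extends to an entire function on $\mathbb C^{2n}$, and (1) converges locally uniformly there.

*Proof.* For $t>0$, the function $\bar f\star_tf=\sum_\beta t^{|\beta|}|\partial_{\bar z}^\beta f|^2/\beta!$ belongs to the algebra, so it is locally bounded. Hence, on each compact set and for each $\varepsilon>0$,
$$|\partial_{\bar z}^\beta f|\le C\varepsilon^{|\beta|}\sqrt{\beta!}.$$
So $F(z,w)=\sum_\beta\partial_{\bar z}^\beta f(z)(w-\bar z)^\beta/\beta!$ converges locally uniformly and is holomorphic in $w$.

The $\bar z_i$-derivative of the partial sum over $|\beta|\le m$ telescopes to $\sum_{|\beta|=m}\partial_{\bar z_i}\partial_{\bar z}^{\beta}f(z)(w-\bar z)^\beta/\beta!$. This tends to zero locally uniformly. Thus $F$ satisfies the Cauchy–Riemann equations in the sense of distributions, and is entire. Clearly $F(z,\bar z)=f(z)$.

Since $(\alpha+\beta)!\le2^{|\alpha|+|\beta|}\alpha!\beta!$, the series for $F$ gives $|\partial_w^\alpha F|\le C\varepsilon^{|\alpha|}\sqrt{\alpha!}$ on compact subsets of $\mathbb C^{2n}$, for every $\varepsilon>0$. Applying this to $F^*$ gives the same bound for $\partial_z^\alpha F$. The second assertion follows. ∎

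For a Wick algebra $\mathcal A$ and $t>0$, set $\mathfrak D=\{G(0,\cdot):G\in\mathcal A\}$ and
$$\pi_t(F)\psi=\sum_\alpha\frac{t^{|\alpha|}}{\alpha!}\,\partial_z^\alpha F(0,\cdot)\,\partial^\alpha\psi .$$
Lemma 1 and (1) give
$$\pi_t(F)\,G(0,\cdot)=(F\star_tG)(0,\cdot),\qquad \langle F(0,\cdot),G(0,\cdot)\rangle_t=(F^*\star_tG)(0,0). \tag{5}$$
So $\mathfrak D\subset\bigcap_t\mathcal F_t$, and $\pi_t$ is a $*$-representation of $(\mathcal A,\star_t)$ on $\mathfrak D$. Regarding $z$ as a parameter and multiplying power series, we find
$$F(z,w)\,e^{z\cdot w/t}=\pi_t(F)\,e^{z\cdot w/t}=\sum_N\pi_t(F)\frac{(z\cdot w/t)^N}{N!}. \tag{6}$$
In particular, $\pi_t$ is faithful.

Write $e_{jk}=z_1^jw_1^k/\sqrt{j!k!}$, so that $a_{jk}(e_{jk})=\|e_{jk}\|=1$.

**Lemma 2.** Let $r\le\min(j,k')$, and put
$$\gamma=\left[\binom jr\binom{k'}r\binom{j+j'-r}{j'}\binom{k+k'-r}{k}\right]^{1/2}\ge1.$$
Then $D_r(e_{jk},e_{j'k'})=\gamma\,e_{j+j'-r,\,k+k'-r}$, and in general
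$$a_{j+j'-r,\,k+k'-r}\big(D_r(F_{jk},G_{j'k'})\big)\le\gamma\,a_{jk}(F)\,a_{j'k'}(G).$$

*Proof.* Let $b,b'$ be the coefficient maps of $F_{jk},G_{j'k'}$, extended by zero on the orthogonal complement of the symmetric tensors. Differentiation gives
$$D_r(F_{jk},G_{j'k'})=r!\binom jr\binom{k'}r\;w^{\otimes(k+k'-r)}\cdot(b\otimes1^{\otimes(k'-r)})(1^{\otimes(j-r)}\otimes b')\,z^{\otimes(j+j'-r)}.$$
The symmetrization of the operator on the right has norm at most $\|b\|_{\rm op}\|b'\|_{\rm op}$. Collecting the factorials gives $\gamma$. ∎

## 3. Proof of Theorem A

### 3.1 The product estimate

**Proposition 3.** Let $R\ge0$ and $\ell(N)=N\log(2+2R)$. For all entire $F,G$ and all real sequences $\sigma,\tau,\omega$,
$$\sum_rR^r[D_r(F,G)]_{\sigma,\omega}\le[F]_{\sigma+\ell,\,\tau}\;[G]_{\tau+\ell,\,\omega-\ell}.$$

*Proof.* By Lemma 2, the left side is at most
$$\sum_{j,k,j',k',l}\ \sum_{r\le\min(j,k')}R^r\gamma\,a_{jk}(F)\,a_{j'k'}(G)\,e^{\sigma(M)-\omega(N)},$$
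where $M=k+k'-r+l$ and $N=j+j'-r+l$. Introduce $l_1=k'-r+l\ge0$ and $l_2=j-r+l\ge0$. Then
$$M=k+l_1,\qquad K:=j+l_1=k'+l_2,\qquad N=j'+l_2.$$
We have $\gamma^2\le2^{j+k'+M+N}$, so $\gamma\le2^{M+K+N}$. For fixed $(j,k,l_1,j',k',l_2)$, the index $l$ is determined by $r$, and $r\le K$. As $\sum_{r\le K}R^r\le(1+R)^K$, the total contribution of these fixed indices is at most
$$a_{jk}(F)\,e^{(\sigma+\ell)(M)-\tau(K)}\cdot a_{j'k'}(G)\,e^{(\tau+\ell)(K)-(\omega-\ell)(N)}.$$
Write $K=j+l_1$ in the first factor and $K=k'+l_2$ in the second. Summing over all six indices without the constraint $j+l_1=k'+l_2$ gives the result. ∎

### 3.2 Part 1

By (S1), for $s<u$ and every $c>0$ we have $\omega_s(N)+cN\le\omega_u(N)+C$. Hence, for $s<s'<u'<u$,
$$e^{\omega_s(M)-\omega_u(N)}\le C_c\,e^{-c(M+N)}\,e^{\omega_{s'}(M)-\omega_{u'}(N)}. \tag{7}$$
Summing gives
$$[F]_{\omega_s,\omega_u}\le C\sup_{M,N}\kappa_F(M,N)\,e^{\omega_{s'}(M)-\omega_{u'}(N)}. \tag{8}$$

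Put $W_{su}(j,k)=\sum_le^{\omega_s(k+l)-\omega_u(j+l)}$. There are $c_0>0$ and $\theta<\frac12$, depending on $s,u$, such that for all $c>0$
$$c_0\,(j!)^{-\theta}\le W_{su}(j,k)\le C_c\,e^{-c(j+k)}\,(|j-k|!)^{\theta}. \tag{9}$$
The upper bound follows from (7) and (S2). For the lower bound, take the term $l=0$. The sequence $\omega_s$ is bounded below, and (S2) for a pair $u<u''$ with $N=0$ gives $\omega_u(j)\le\theta\log j!+C$.

*Topology.* By (3) and (7), the defining system of norms is equivalent to the system of weighted $\ell^1$-norms of the Taylor coefficients with weights
$$\sqrt{\alpha!\beta!}\,\big(W_{su}(|\alpha|,|\beta|)+W_{su}(|\beta|,|\alpha|)\big).$$
By the lower bound in (9), each of these norms dominates the supremum norm on every compact set. So every coefficient family with finite norms defines an entire function, and $\mathcal B_\Omega$ is a Köthe sequence space. It is therefore a Fréchet space with the monomials as an absolute basis, and point evaluations are continuous.

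By (7), the quotient of the weights for $(s,u)$ and $(s',u')$ is summable. The Grothendieck–Pietsch criterion gives nuclearity.

*Product.* Given $s<u$, choose $s<s'<v<v'<u'<u$. Proposition 3 with $\tau=\omega_v$, together with (S1), gives
$$\sum_rR^r[D_r(F,G)]_{\omega_s,\omega_u}\le C\,[F]_{\omega_{s'},\omega_v}\,[G]_{\omega_{v'},\omega_{u'}}.$$
Since $D_r(F,G)^*=D_r(G^*,F^*)$, this proves (2). Associativity extends from the polynomials by continuity.

*Elements.* If $F$ has order at most one, then (3) and Cauchy's estimates give $a_{jk}(F)\le C_\theta(j!k!)^{-\theta}$ for all $\theta<\frac12$. So $F\in\mathcal B_\Omega$ by (9).

Next, $a_{kk}(e^{w\cdot Xz})\le\|X\|_{\rm op}^k$ and $a_{j0}(e^{\xi\cdot z})=|\xi|^j/\sqrt{j!}$, and the other components of these functions vanish. By (9), the exponential series of $w\cdot Xz$, $\xi\cdot z$ and $\eta\cdot w$ converge in $\mathcal B_\Omega$, locally uniformly in the parameters. The pointwise product $\star_0$ is continuous, so $Q\mapsto e^Q$ is an entire map $\mathfrak q\to\mathcal B_\Omega$.

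### 3.3 Part 2

For $H,Q\in\mathfrak q$ we have
$$H\star_te^Q=(H+t\,\partial_zH\cdot\partial_wQ)\,e^Q,$$
and the bracket lies in $\mathfrak q$. The inhomogeneous linear equation $\frac{d}{dx}Q_x=H+t\,\partial_zH\cdot\partial_wQ_x$ with $Q_0=0$ has an entire solution in $\mathfrak q$.

The map $x\mapsto e^{Q_x}\in\mathcal B_\Omega$ is then entire, with derivative $H\star_te^{Q_x}$. Its Taylor series is $\sum_m x^mH^{\star_tm}/m!$, which therefore converges absolutely.

### 3.4 Part 3

Let $T=\bigoplus T_N$ be a bounded operator on $\mathcal F_t$, with $T_N\in\operatorname{End}\mathcal P_N$. Put
$$G(z,w)=\sum_NT_N\frac{(z\cdot w/t)^N}{N!},\qquad F=e^{-z\cdot w/t}\,G.$$
Only the components $G_{NN}$ occur, and $a_{NN}(G)=t^{-N}\|T_N\|_{\rm op}$. So $G\in\mathcal B_\Omega$ by (9), and hence $F\in\mathcal B_\Omega$.

By (6), $\pi_t(F)=T$ on polynomials. Taking inner products with polynomials gives first $\pi_t(F^*)=T^*$ on polynomials, and then $\pi_t(F)=T$ on $\mathfrak D$. As $\pi_t$ is faithful, $T\mapsto F$ is a $*$-homomorphism.

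If $H\in\mathcal B_\Omega$ is real and $U(1)$-invariant, then $\pi_t(H)$ is symmetric and preserves each $\mathcal P_N$. It is therefore essentially self-adjoint, and every bounded Borel function of its closure is an operator $T$ as above.

The operator $\pi_t(z\cdot w)$ equals $tN$ on $\mathcal P_N$. So $z\cdot w-\lambda$ is invertible in $\mathcal B_\Omega$ exactly when $\lambda\notin t\mathbb N_0$.

On the other hand, if $F$ is entire and $(z\cdot w-\lambda)\star_tF=1$, then
$$(tk-\lambda)F_{kk}+(z\cdot w)F_{k-1,k-1}=\delta_{k0}.$$
This forces $\lambda\notin t\mathbb N_0$ and $F_{kk}=(-z\cdot w)^k/\prod_{i=0}^k(ti-\lambda)$. Hence $a_{kk}(F)^{1/k}\to1/t$. For $F\in\mathcal E$ this limit is $0$, so $z\cdot w-\lambda$ is never invertible in $\mathcal E$.

### 3.5 Part 4

Let $\omega_s(N)=\frac s2\log N!$. Condition (S1) is clear. Condition (S2) holds with $\theta=u/2$: it is trivial for $M\le N$, and for $M>N$ it follows from $M!\le2^MN!(M-N)!$. Similarly,
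$$k!^{\,s/2}j!^{-u/2}\le W_{su}(j,k)\le C\,2^k\,k!^{\,s/2}j!^{-u/2}.$$
With (3), this shows that $F\in\mathcal B_\Omega$ if and only if
$$h_{jk}(F)\le C_\delta\,(\max(j,k)!)^{\delta-1}\quad\text{for all }\delta>0. \tag{10}$$
Indeed, for necessity apply the lower bound to $F$ and $F^*$ with $s$ close to $1$. For sufficiency use the upper bound with $\delta<(u-s)/2$.

If $F\in\mathcal B$, Cauchy's estimates with radii $(1,k^{1/(1+\delta)})$ and $(j^{1/(1+\delta)},1)$ give (10). Conversely, (10) gives
$$|F(z,w)|\le C_\delta\sum_m(2m+1)\,m!^{\,\delta-1}\,[(1+|z|)(1+|w|)]^m.$$
For $\delta<1$, the power series on the right has order $1/(1-\delta)$. So $F\in\mathcal B$. ∎

**Remark.** Lemma 2, Proposition 3 and (9) do not involve the dimension. With bounded operators $b_{jk}$, they give a Fréchet $*$-algebra satisfying (2) over any complex Hilbert space. It contains $e^{\langle z,Xz\rangle}$ for every bounded $X$, with no Hilbert–Schmidt condition.

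## 4. Proof of Theorem B

### 4.1 Producing a scale

**Lemma 4.** Let $S=S^*$ be a set of entire functions containing $e^{z_1}+e^{w_1}$. Suppose that a relation $\lhd$ on real sequences has the following properties.

- **(R1)** $0\lhd\frac12\log N!$.
- **(R2)** If $\sigma\lhd\omega$, then $\sigma\lhd\tau\lhd\omega$ for some $\tau$.
- **(R3)** If $\sigma\lhd\omega$, then $(\omega(N)-\sigma(N))/N\to\infty$, and $\sup_{M,N}\kappa_F(M,N)e^{\sigma(M)-\omega(N)}<\infty$ for each $F\in S$.

Then $S\subset\mathcal B_\Omega$ for some scale $\Omega$.

*Proof.* Bisect repeatedly, as in Urysohn's lemma. This gives sequences $\zeta_s$ for dyadic $s\in[0,1]$, with $\zeta_0=0$ and $\zeta_{i2^{-m}}\lhd\zeta_{(i+1)2^{-m}}$. Since $\sigma\lhd\omega$ implies $\sigma\le\omega+C$, both conclusions of (R3) hold for every pair $\zeta_s,\zeta_u$ with $s<u$. In particular, each $\zeta_s$ is bounded below.

Put $\omega_s=\zeta_s/3$. Then (S1) holds. For $F=e^{z_1}+e^{w_1}$ we have $\kappa_F(M,N)\ge(|M-N|!)^{-1/2}$, so (S2) holds with $\theta=\frac16$.

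Let $F\in S$. The kernel $\kappa=\max(\kappa_F,\kappa_{F^*})$ is symmetric. Hence, for $s<v<v'<u$,
$$\kappa(M,N)^3\le C\,e^{\zeta_u(N)-\zeta_{v'}(M)}\,e^{\zeta_{v'}(M)-\zeta_v(N)}\,e^{\zeta_v(N)-\zeta_s(M)}=C\,e^{3(\omega_u(N)-\omega_s(M))}.$$
By (8), $F\in\mathcal B_\Omega$. ∎

### 4.2 Part (a)

Let $\mathcal A$ be a Fréchet–Wick algebra containing all $e^{w\cdot Xz}$.

*Step 1.* We show that for each continuous seminorm $p$ there is a continuous seminorm $p'$ with
$$a_{jk}(F)\,p(e_{jk})\le p'(F)\qquad\text{for all }F\in\mathcal A\text{ and all }j,k. \tag{11}$$
Taylor's formula gives
$$F(z+tXz,w)=e^{-w\cdot Xz}\,(F\star_te^{w\cdot Xz}). \tag{12}$$
Taking $X=1$ and $F=e^{w_iz_{i'}}$ shows that $x\mapsto e^{xw_iz_{i'}}$ is continuous from $\mathbb C$ to $\mathcal A$. Taking pointwise products, we see that $X\mapsto e^{w\cdot Xz}$ is continuous.

Now (12) with $t=1$, together with conjugation, shows that $(X,Y,F)\mapsto F(Xz,Yw)$ is jointly continuous with values in $\mathcal A$. So
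$$p'(F)=\sup_{U,V\in U(n)}p\big(F(nUz,nVw)\big)$$
is a continuous seminorm.

The spaces of polynomials of bidegree $(j,k)$ are pairwise inequivalent irreducible unitary representations of $U(n)\times U(n)$, of dimension $d_jd_k$. Schur orthogonality gives
$$d_jd_k\int_{U(n)\times U(n)}\langle gF_{jk},e_{jk}\rangle\;gF\;dg=\|F_{jk}\|^2e_{jk}.$$
The integral converges in $\mathcal A$. Hence $\|F_{jk}\|\,p(e_{jk})\le n^{j+k}\sup_gp(gF)$. Applying this to $F(nz,nw)$ and using (3) proves (11).

*Step 2.* Put
$$\mu_p(M,N)=\min\{p(e_{jk}):N-j=M-k\ge0\}.$$
Write $\sigma\lhd\omega$ if there is a continuous seminorm $p$ with $e^{\sigma(M)-\omega(N)}\le\mu_p(M,N)$ for all $M,N$. We verify the hypotheses of Lemma 4 with $S=\mathcal A$.

(R1). Let $z_0=(1,0,\dots,0)$. The formula
$$p(f)^2=(\bar f\star_1f)(z_0)=\sum_\beta|\partial_{\bar z}^\beta f(z_0)|^2/\beta!$$
defines a continuous seminorm. The term $\beta=(k,0,\dots,0)$ gives $p(e_{jk})\ge j!^{-1/2}$. So $\mu_p(M,N)\ge N!^{-1/2}$.

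(R2). Let $p$ witness $\sigma\lhd\omega$, and choose $q$ as in (2) with $R=1$. We claim that
$$\mu_p(M,N)\le\mu_q(M,K)\,\mu_q(K,N)\qquad\text{for all }M,K,N.$$
Let $K-j=M-k\ge0$ and $N-j'=K-k'\ge0$, and put $r=\min(j,k')$. Then
$$N-(j+j'-r)=M-(k+k'-r)=K-\max(j,k')\ge0.$$
Lemma 2 gives $\mu_p(M,N)\le p(D_r(e_{jk},e_{j'k'}))\le q(e_{jk})q(e_{j'k'})$, which proves the claim.

In particular $\mu_q>0$. Define $e^{\tau(K)}=\sup_Me^{\sigma(M)}/\mu_q(M,K)$. By the claim, $e^{\tau(K)}\le e^{\omega(N)}\mu_q(K,N)$ for all $N$. So $\tau$ is finite and $\sigma\lhd\tau\lhd\omega$.

(R3). By (11), $\kappa_F(M,N)\mu_p(M,N)\le p'(F)$, which gives the second conclusion. For $F=e^{Rz\cdot w}$ we have $\kappa_F(N,N)\ge R^N$. As $R$ is arbitrary, the first conclusion follows.

Thus $\mathcal A\subset\mathcal B_\Omega$ for some $\Omega$. The inclusion is continuous by the closed graph theorem. ∎

### 4.3 Part (b)

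The norms of $\mathcal B_\Omega$ are $U(n)$-invariant and monotone in the $a_{jk}$. So (i) implies (ii) and (iii).

**A reduction.** Let $\mathcal A$ be as in (ii) or (iii). To obtain (iv), we prove (P) for arbitrary $F_1,\dots,F_m\in\mathcal A$.

Consider indices with $N_{i-1}-j_i=N_i-k_i\ge0$ for $1\le i\le m$, and put
$$L=N_m+\sum_ij_i=N_0+\sum_ik_i.$$
All of $N_i,j_i,k_i$ are at most $L$. It therefore suffices to find $\Lambda$ such that, for every $R\ge1$ and uniformly in the indices,
$$N_0!^{-1/2}\prod_ia_{j_ik_i}(F_i)\le C_R\,(\Lambda/R)^L. \tag{13}$$

**(ii) implies (13).** For a small $\varepsilon\in(0,1]$, the functions
$$G_i=\sum_{j,k}\varepsilon^{1+j+k}a_{jk}(F_i)\,e_{jk}$$
are entire by (3) and belong to $\mathcal A$. Hence $\psi=\pi_R(G_m)\cdots\pi_R(G_1)e^{w_1}$ lies in $\mathfrak D\subset\mathcal F_{R^2}$.

We have $e^{w_1}=\sum_N e_{0N}/\sqrt{N!}$. By Lemma 2, $\pi_R(e_{jk})e_{0N}=R^j\gamma\,e_{0,N-j+k}$ for $N\ge j$, with $\gamma\ge1$. All coefficients in the expansion of $\psi$ are nonnegative. So the coefficient of $e_{0N_m}$ in $\psi$ is at least
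$$N_0!^{-1/2}\prod_iR^{j_i}\varepsilon^{1+2L}a_{j_ik_i}(F_i).$$
It is also at most $R^{-N_m}\|\psi\|_{R^2}$. This gives (13) with $\Lambda=\varepsilon^{-2m}$.

**(iii) implies (13).** Write $F^U(z,w)=F(Uz,\bar Uw)$. We first show that for $\phi\in\mathcal P_N$ and $j\le N$ there is $U\in U(n)$ with
$$\|\pi_1(F^U_{jk})\phi\|\ge n^{-N/2}a_{jk}(F)\,\|\phi\|. \tag{14}$$
Let $T=\pi_1(F_{jk})|_{\mathcal P_N}$. Replacing $F$ by $F^U$ conjugates $\pi_1(F_{jk})$ by the natural unitary action of $U$, which is irreducible on $\mathcal P_N$. By Schur's lemma, the mean of $\|\pi_1(F_{jk}^U)\phi\|^2$ over $U(n)$ is $\|T\|_{\rm HS}^2\|\phi\|^2/d_N$.

With $l=N-j$, the number $\|T\|_{\rm HS}$ is the Fock norm of the polynomial
$$T\frac{(z\cdot w)^N}{N!}=F_{jk}(z,w)\,\frac{(z\cdot w)^l}{l!}.$$
Bombieri's inequality [BBEM] states that $\|PQ\|\ge\|P\|\,\|Q\|$ for homogeneous polynomials in the Fock norm. Since $\|(z\cdot w)^l/l!\|=\sqrt{d_l}\ge1$, we get $\|T\|_{\rm HS}\ge\|F_{jk}\|\ge a_{jk}(F)$. This proves (14).

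Now consider
$$\psi=D_{j_m}\big(F_m^{U_m},\dots D_{j_1}(F_1^{U_1},e^{w_1})\dots\big)(0,\cdot).$$
By (5), $G\mapsto\|G(0,\cdot)\|_{R^2}$ is a continuous seminorm. Apply (2) $m$ times and use the boundedness of the orbits. This gives $\|\psi\|_{R^2}\le C_RR^{-\sum j_i}$, uniformly in the $j_i$ and the $U_i$. So the part of $\psi$ of degree $N_m$ has Fock norm at most $C_RR^{-L}$.

Since $D_j(F,G)(0,\cdot)=\sum_k\pi_1(F_{jk})G(0,\cdot)$, this part is the finite sum of the vectors
$$\pi_1\big((F_m^{U_m})_{j_mk_m'}\big)\cdots\pi_1\big((F_1^{U_1})_{j_1k_1'}\big)\frac{w_1^{N_0'}}{N_0'!},\qquad N_0'+\sum_i k_i'=L.$$
Multiplying each $U_i$ by a scalar $x_i$ of modulus one multiplies this vector by $\prod_i x_i^{\,j_i-k_i'}$. Taking Fourier coefficients in the $x_i$ shows that each vector separately has norm at most $C_RR^{-L}$, for all $U_1,\dots,U_m$.

Take $k_i'=k_i$, so that $N_0'=N_0$, and choose $U_1,\dots,U_m$ successively according to (14). This gives (13) with $\Lambda=n^{m/2}$.

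**(iv) implies (i).** Replace $S$ by $S\cup S^*\cup\{e^{z_1}+e^{w_1}\}$. For nonnegative kernels define the associative product
$$(\kappa\circ\kappa')(M,N)=\sup_K\kappa(M,K)\,\kappa'(K,N).$$
Let $\kappa_1,\kappa_2,\dots$ enumerate all finite products of the kernels $\kappa_F$, $F\in S$, and $\Delta(M,N)=2^N\delta_{MN}$. By (P), each satisfies $\kappa_i(M,N)\le C_i\sqrt{N!}$.

Write $\sigma\lhd\omega$ if $\sup_{M,N}\kappa_i(M,N)e^{\sigma(M)-\omega(N)}<\infty$ for every $i$. We have just seen that (R1) holds. Property (R3) holds because the list includes the $\kappa_F$ and all powers of $\Delta$.

For (R2), let $\sigma\lhd\omega$ and put
$$A_i(K)=\sup_Me^{\sigma(M)}\kappa_i(M,K),\qquad B_{i}(K)=\sup_N\kappa_{i}(K,N)e^{-\omega(N)}.$$
Since $\kappa_i\circ\kappa_{i'}$ is in the list, there are constants with $A_i(K)B_{i'}(K)\le C_{ii'}$ for all $K$. Put $c_i=1+\max_{i_1,i_2\le i}C_{i_1i_2}$, so that $C_{ii'}\le c_ic_{i'}$. Define
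$$e^{\tau(K)}=\sup_iA_i(K)/c_i.$$
Then $A_i\le c_ie^\tau$ and $e^\tau B_{i}\le c_{i}$ for all $i$. For $\kappa_i=\Delta$, both $A_i$ and $B_i$ are strictly positive, so $\tau$ is real-valued. The two inequalities say that $\sigma\lhd\tau\lhd\omega$. Lemma 4 now gives (i). ∎

## 5. Proof of Theorem C

### 5.1 Part (a)

We have $\min(|z|,|w|)^2\le|z||w|$ and $C|z||w|\le\varepsilon|w|^2+C^2|z|^2/(4\varepsilon)$. So $F\in\mathcal M$ if and only if both $F$ and $F^*$ satisfy
$$\forall\varepsilon>0\ \exists C:\quad|F(z,w)|\le Ce^{C|z|^2+\varepsilon|w|^2}. \tag{15}$$
Condition (15) holds if and only if for every $\rho>0$ there are $\rho',C$ with $a_{jk}(F)\le Ce^{\rho'j-\rho k}$. This follows from (3), using Cauchy's estimates in one direction and $\sum_jx^j/\sqrt{j!}\le\sqrt2\,e^{x^2}$ in the other.

Write $\rho$ also for the sequence $N\mapsto\rho N$. Then (15) is equivalent to
$$\forall\rho>0\ \exists\rho':\quad[F]_{\rho,\rho'}<\infty.$$
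In particular $\mathcal M$ has the solidity property. It contains $\mathcal E$, and it contains $e^{z\cdot w}\notin\mathcal E$.

*$\mathcal M$ is a Wick algebra.* Let $F,G,H\in\mathcal M$, $\rho>0$ and $c=\log(2+2|t|)$. Choose $\rho_1,\rho_2,\rho_3$ successively so that
$$[F]_{\rho+2c,\rho_1},\qquad[G]_{\rho_1+2c,\rho_2},\qquad[H]_{\rho_2+2c,\rho_3}$$
are finite. By Proposition 3, the series for $F\star_tG$ converges absolutely in $[\,\cdot\,]_{\rho,\rho_2+c}$, and hence locally uniformly. The same argument applies to its conjugate $G^*\star_{\bar t}F^*$. So $F\star_tG\in\mathcal M$.

Two applications of Proposition 3 bound either bracketing of $F\star_tG\star_tH$, in the norm $[\,\cdot\,]_{\rho,\rho_3+2c}$, by the product of the three displayed norms. The Taylor polynomials of $F,G,H$ converge in those norms. Associativity therefore follows from the polynomial case.

*Maximality.* Let $\mathcal A\supset\mathcal E$ be a Wick algebra. By (4) and (5), its domain $\mathfrak D$ is the whole Fréchet space $\bigcap_t\mathcal F_t$.

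For $F\in\mathcal A$, the operator $\pi_1(F):\mathfrak D\to\mathfrak D$ has the formal adjoint $\pi_1(F^*)$. Its graph is therefore closed, and it is continuous. So for each $t>0$ there are $t',C$ with $\|\pi_1(F)\psi\|_t\le C\|\psi\|_{t'}$.

Take $\psi=e^{z\cdot w}$. Then (4) and (6) give
$$|F(z,w)|\le C\exp\Big(|z||w|+\frac{|w|^2}{2t}+\frac{t'|z|^2}{2}\Big).$$
As $t$ is arbitrary, (15) holds. It also holds for $F^*$, so $F\in\mathcal M$.

### 5.2 Part (b)

Let $\mathcal A\subset\mathcal M$ be a Fréchet–Wick algebra. Its inclusion into the space of entire functions on $\mathbb C^{2n}$ has closed graph, so it is continuous. The sets
$$\{F\in\mathcal A:\ |F|\le m\,e^{m(|z|^2+|w|^2)}\},\qquad m\in\mathbb N,$$
are closed and absolutely convex, and they cover $\mathcal A$. By Baire's theorem, one of them is a neighbourhood of zero.

Thus there is a single $m$ such that every $F\in\mathcal A$ is $O(e^{m(|z|^2+|w|^2)})$. Applying this to the pointwise powers $F^N\in\mathcal A$ gives $F=O(e^{(m/N)(|z|^2+|w|^2)})$ for all $N$. So $\mathcal A\subset\mathcal E$.

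With part (a), this shows that $\mathcal E$ is maximal among Fréchet–Wick algebras. If a Wick algebra contained both $\mathcal E$ and $\mathcal B_\Omega$, we would have $\mathcal B_\Omega\subset\mathcal M$, and hence $\mathcal B_\Omega\subset\mathcal E$. This is false, since $e^{z\cdot w}\in\mathcal B_\Omega$.

### 5.3 Part (c)

Let $\mathcal A$ be any Wick algebra, and put $\phi_\alpha=w^\alpha/\sqrt{\alpha!}$. For $G\in\mathcal A$, formula (6) reads
$$G(z,w)\,e^{z\cdot w}=\sum_\alpha\frac{z^\alpha}{\sqrt{\alpha!}}\,(\pi_1(G)\phi_\alpha)(w). \tag{16}$$
The left side is entire, so its Taylor coefficients are bounded. Hence $|\langle\phi_\alpha,\pi_1(G)\phi_\alpha\rangle_1|\le C_G\,\alpha!$.

For a symmetric operator $T:\mathfrak D\to\mathfrak D$ and a unit vector $\phi\in\mathfrak D$, Cauchy–Schwarz gives $\langle\phi,T\phi\rangle^2\le\langle\phi,T^2\phi\rangle$. Iterating this $m$ times, starting from $T=\pi_1(F^*\star_1F)$, yields
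$$\|\pi_1(F)\phi_\alpha\|_1^{2^{m+1}}\le C_m\,\alpha!.$$
By (4) and (16), for every $\delta\in(0,\frac12)$,
$$|F(z,w)|\le C_\delta\,e^{|z||w|+|w|^2/2}\sum_\alpha|z^\alpha|\,\alpha!^{\,\delta-1/2}.$$
The power series on the right has order $(\frac12-\delta)^{-1}$. So $F$ has order at most two.

If $F$ is also $U(1)$-invariant, then $F(xz,w/x)=F(z,w)$ for all $x\ne0$. For $z,w\neq0$, choose $x$ with $|xz|=|w/x|$. This gives $|F(z,w)|\le C_\delta\exp((|z||w|)^{1+\delta})$ for every $\delta>0$, and the bound extends to all $z,w$ by continuity. So $F\in\mathcal B$. Conversely, $\mathcal B$ is a Wick algebra by Theorem A. ∎
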